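\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pH}{\widehat{\mathcal{HM}}}

\begin{document}

\title{Finite order Stieltjes functions and hyperbolic monotonicity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondesson and Simon found an integral representation for the functions satisfying the first $k$ of Widder's inequalities, and used it to factorize the functions all of whose positive powers are hyperbolically monotone of order $k$. We give short proofs of both theorems. The first is obtained by iterating the formula for the non-negative solutions of a second order equation with constant coefficients. The second rests on a mean value formula, by which each derivative in the hyperbolic variable is a positive multiple of one of Widder's derivatives at an intermediate point. This formula follows from Rolle's theorem.
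\end{abstract}

2010 {\sl Mathematics Subject Classification.} 44A15, 26A48, 60E10.\\

{\sl Keywords and phrases:} Hermite interpolation, hyperbolic monotonicity, Stieltjes transform, Widder condition.

\section{Introduction and statement of the results}

All functions in this note are real and measurable, and they are defined on $(0,\infty)$ unless another domain is indicated. Derivatives are taken in the sense of distributions, and $T\ge 0$ means that the distribution $T$ is a non-negative measure.

Stieltjes functions are those of the form $a+\int_{[0,\infty)}(x+t)^{-1}\mu(dt)$, with $a\ge0$ and $\mu\ge 0$. Widder \cite{W} recognized them among the smooth non-negative functions by the inequalities
\begin{equation}\label{Widder}
(-1)^{n-1}(x^nf)^{(2n-1)}\;\ge\;0,\qquad n\ge 1.
\end{equation}
It is natural to ask what remains of such a characterization when only finitely many inequalities are kept. For complete monotonicity the answer is due to Williamson \cite{Wi}. For another criterion of Widder, which Sokal \cite{So} reproved by a short argument, it was given by Pedersen \cite{P} and extended in \cite{KP}. The case of (\ref{Widder}) was settled by Bondesson and Simon \cite{BS}, whose notation we follow.

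\begin{definition}
Let $k\ge2$. The class $\cS_k$ consists of the continuous functions $f\ge 0$ for which (\ref{Widder}) holds when $1\le n\le k$.
\end{definition}

For $m\ge 1$, put $P_m(z)=\sum_{j=0}^m\binom{2m}{m+j}(-z)^j$ and $\hat P_m=P_m-P_m(0)$, and define
$$x\,\Phi_m(x,t)\;=\;\begin{cases}P_m(t/x)&\text{if }0\le t\le x,\\ -\hat P_m(x/t)&\text{if }0<x<t.\end{cases}$$
The first main theorem of \cite{BS} reads as follows.

\begin{theorem}\label{T1}
Let $k\ge2$. The elements of $\cS_k$ are exactly the functions
\begin{equation}\label{Rep}
f(x)\;=\;a\,+\,\int_{[0,\infty)}\Phi_{k-1}(x,t)\,\mu(dt),
\end{equation}
where $a\ge 0$ and $\mu$ is a non-negative measure with $\int(1+t)^{-1}\mu(dt)<\infty$. The pair $(a,\mu)$ is determined by $f$.
\end{theorem}

The second one concerns hyperbolic monotonicity of finite order, a notion studied in \cite{B97}. For $k\ge2$, a function $\varphi$ on an open interval is $k$-monotone if it is $\cC^{k-2}$ and each of $\varphi,-\varphi',\ldots,(-1)^{k-2}\varphi^{(k-2)}$ is non-negative, non-increasing and convex. Since a distribution with non-negative second derivative is a convex function, this amounts to saying that $\varphi$ is continuous and $(-1)^n\varphi^{(n)}\ge0$ for $0\le n\le k$.

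\begin{definition}\label{DefH}
Let $k\ge 2$. A function $f\ge0$ belongs to $\pH_k$ if, for all $p,u>0$, the function $(f(uv)f(u/v))^p$ is $k$-monotone in $w=v+v^{-1}\in(2,\infty)$. Functions which are non-zero at exactly one point are excluded.
\end{definition}

The exclusion is automatic if continuity at $w=2$ is required, and Remark \ref{Conv} shows that the class does not depend on this choice of convention.

\begin{theorem}\label{T2}
Let $k\ge 2$. The elements of $\pH_k$ are exactly the functions
\begin{equation}\label{Fac}
f(x)\;=\;C\,x^{\beta-1}h_1(x)\,h_2(x^{-1}),
\end{equation}
where $C\ge0$, $\beta\in\RR$, and $h_1,h_2$ are positive $\cC^1$ functions with $-(\log h_i)'\in\cS_k$.
\end{theorem}

This is the finite order counterpart of Bondesson's representation of hyperbolically completely monotone functions, see Chapter 5 of \cite{B92}. In \cite{BS} the following criterion is a consequence of the two theorems. Here it will be proved directly.

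\begin{corollary}
Let $k\ge2$. A positive continuous function $f$ lies in $\pH_k$ precisely when $(-1)^j(x^j(\log f)')^{(2j-1)}\ge0$ for $1\le j\le k$.
\end{corollary}

The only earlier proofs we know are those of \cite{BS}. There, Theorem \ref{T1} requires hypergeometric evaluations of the derivatives of $\Phi_m$ and an inductive study of the derivatives of $xf$ at the origin. For Theorem \ref{T2}, necessity comes from a Taylor expansion at $w=2$ and Helly's selection theorem. Sufficiency is checked on the kernels, in several cases, by means of a closed formula to which an appendix is devoted.

None of these steps is needed below. In the variable $\log x$, each inequality in (\ref{Widder}) is obtained from the previous one by applying a second order operator, and inverting these operators one at a time gives Theorem \ref{T1}. The exponential substitution, the factorization and the resulting convolution kernels are classical tools of Hirschman and Widder \cite{HW49,HW}. Our main observation is Lemma \ref{MV}, a mean value formula valid at every $w>2$. It extends the identity at $w=2$ in Lemma 4 of \cite{BS}, and it serves for both directions of Theorem \ref{T2}. The technique behind it is the usual proof of the mean value theorem for divided differences \cite{dB}. Hein\"avaara \cite{He} has used divided differences in a similar spirit, to link local and global criteria for matrix monotonicity. From \cite{BS} we keep the linearization by $p\to0$, the quotient $\Delta_u$, the smoothing, and the splitting of a measure into two parts. The proofs of these steps are included. Apart from textbook analysis, we only quote Sierpi\'nski's theorem \cite{Si} that a measurable midpoint convex function $\RR\to\RR$ is continuous.

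Sections 2 and 3 contain the proofs of the two theorems. Section 4, which is not needed for them, explains the closed formula just mentioned.

\section{Proof of Theorem \ref{T1}}

From now on $m=k-1\ge1$. Let $\cW_m$ be the cone of distributions $g$ on $(0,\infty)$ such that
$$(-1)^n(x^ng)^{(2n+1)}\;\ge\;0,\qquad 0\le n\le m.$$
Thus $f\in\cS_k$ means that $g=xf$ is a continuous non-negative element of $\cW_m$. We write
$$x=e^y,\qquad G(y)=g(e^y),\qquad D=\frac{d}{dy},\qquad L_n=\prod_{j=1}^n(j^2-D^2),$$
with $L_0$ the identity. Then
\begin{equation}\label{Op}
(-1)^nx^{n+1}(x^ng)^{(2n+1)}\;=\;L_nG'.
\end{equation}
Indeed, both sides are given by polynomials in $D=x\,d/dx$, and both multiply $g=x^s$ by $s\prod_{j=1}^n(j^2-s^2)$. Hence $g\in\cW_m$ if and only if $L_nG'\ge0$ for $0\le n\le m$.

The function $E_j(y)=e^{-j|y|}/(2j)$ satisfies $(j^2-D^2)E_j=\delta_0$. We set
$$K_m\;=\;E_1*\cdots*E_m,\qquad\Psi_m(y)\;=\;(2m)!\int_{-\infty}^yK_m(s)\,ds,$$
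and note that $K_m$ is even and continuous. The sign $\asymp$ means that a ratio lies between two positive constants depending only on $m$.

\begin{lemma}\label{Ker}
One has $K_m(y)\asymp e^{-|y|}$, and $x\Phi_m(x,t)=\Psi_m(\log(x/t))$ for $x,t>0$. In particular $\Phi_m(x,t)\asymp(x+t)^{-1}$.
\end{lemma}

\begin{proof}
The first claim follows by induction from $e^{-|y|}e^{-|s|}\le e^{-|y-s|}\le e^{-|y|}e^{|s|}$, because $e^{|s|}E_j(s)$ is integrable for $j\ge2$.

The Fourier transform of $E_j$ is $(j^2+\xi^2)^{-1}$. Expanding $\prod_{j=1}^m(j^2+\xi^2)^{-1}$ in partial fractions, with $\prod_{i\le m,\,i\ne j}(i^2-j^2)=(-1)^{j-1}(m-j)!\,(m+j)!/(2j^2)$, we get
$$(2m)!\,K_m(y)\;=\;\sum_{j=1}^m(-1)^{j-1}\binom{2m}{m+j}\,j\,e^{-j|y|}.$$
This is the derivative of $-\hat P_m(e^y)$ for $y<0$, and of $P_m(e^{-y})$ for $y>0$. The former function vanishes at $-\infty$, and the two agree at $y=0$ since $P_m(1)+\hat P_m(1)=\sum_{|j|\le m}(-1)^j\binom{2m}{m+j}=0$. This proves the second claim. The third follows from $\Psi_m(y)\asymp\min(1,e^y)$, the case $t=0$ being clear.
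\end{proof}

The next lemma is the Riesz decomposition for the operator $j^2-D^2$.

\begin{lemma}\label{Riesz}
Let $j>0$ and let $H,\sigma\ge0$ be distributions on $\RR$ with $(j^2-D^2)H=\sigma$. Then $H=ae^{jy}+be^{-jy}+E_j*\sigma$ for some $a,b\ge0$.
\end{lemma}

\begin{proof}
Put $A=e^{-jy}(jH+H')$ and $B=e^{jy}(jH-H')$. Then $A'=-e^{-jy}\sigma$ and $B'=e^{jy}\sigma$, so $A$ is a non-increasing function and $B$ is a non-decreasing one. If $A$ took a negative value, the relation $(e^{jy}H)'=e^{2jy}A$ would make $H$ negative for large $y$. So $A\ge0$, and $B\ge 0$ by reflection. Therefore, almost everywhere,
$$A(y)=A(\infty)+\int_y^\infty e^{-js}\sigma(ds),\qquad B(y)=B(-\infty)+\int_{-\infty}^ye^{js}\sigma(ds),$$
with $A(\infty),B(-\infty)\ge0$. It remains to insert this in $2jH=e^{jy}A+e^{-jy}B$.
\end{proof}

\begin{proposition}\label{Cone}
One has $g\in\cW_m$ if and only if
\begin{equation}\label{Gp}
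G'\;=\;ae^y+be^{-y}+\Psi_m'*\rho,
\end{equation}
where $a,b\ge0$ and $\rho$ is a non-negative measure on $\RR$ integrating $e^{-|s|}$. In that case $G$ is $\cC^1$ and $(2m)!\,\rho=L_mG'$.
\end{proposition}

\begin{proof}
Assume (\ref{Gp}). Its right-hand side is finite and continuous by Lemma \ref{Ker}. For $1\le n\le m$, the operator $L_n$ annihilates $e^{\pm y}$, and $L_nK_m=E_{n+1}*\cdots*E_m\ge0$, the empty product being $\delta_0$. Integrating against a test function and using Fubini's theorem, we obtain $L_nG'=(2m)!\,(L_nK_m)*\rho\ge0$. Since also $G'\ge0$, we have $g\in\cW_m$. The case $n=m$ gives the formula for $\rho$.

Conversely, assume that $H_n=L_nG'\ge0$ for $0\le n\le m$. By Lemma \ref{Riesz},
$$H_{j-1}\;=\;a_je^{jy}+b_je^{-jy}+E_j*H_j,\qquad 1\le j\le m,$$
with $a_j,b_j\ge0$. Everything being non-negative, we may substitute each of these equations into the preceding one:
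$$G'\;=\;a_1e^y+b_1e^{-y}+\sum_{j=2}^mK_{j-1}*(a_je^{jy}+b_je^{-jy})+K_m*H_m .$$
Each term is finite almost everywhere. As $K_1,\ldots,K_m\asymp e^{-|y|}$, this forces $a_j=b_j=0$ for $j\ge2$, and $H_m$ must integrate $e^{-|s|}$.
\end{proof}

\subsection{Proof of the if part}

Let $f$ be given by (\ref{Rep}), put $g=xf$, and let $\rho$ be the image under $t\mapsto\log t$ of the restriction of $\mu$ to $(0,\infty)$. By Lemma \ref{Ker}, $f$ is finite and non-negative, and (\ref{Rep}) is the same as
\begin{equation}\label{G}
G(y)\;=\;\binom{2m}{m}\mu(\{0\})\,+\,ae^y\,+\int_\RR\Psi_m(y-s)\,\rho(ds).
\end{equation}
The measure $\rho$ integrates $e^{-|s|}\le 2(1+e^s)^{-1}$. By Tonelli's theorem, $G$ is a primitive of $ae^y+\Psi_m'*\rho$, with $G(-\infty)=\binom{2m}{m}\mu(\{0\})$. Proposition \ref{Cone} gives $g\in\cW_m$, so that $f\in\cS_k$. It also shows that $f$ determines $\rho$. Since $G(-\infty)$ determines $\mu(\{0\})$, the pair $(a,\mu)$ is unique.\qed

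\subsection{Proof of the only if part}

Let $f\in\cS_k$ and $g=xf$, so that (\ref{Gp}) holds. The function $G$ is non-negative and non-decreasing. Hence $G(-\infty)\in[0,\infty)$ and $G'$ is integrable at $-\infty$, which forces $b=0$. Integrating (\ref{Gp}) from $-\infty$ to $y$ gives (\ref{G}), with $\mu(\{0\})=G(-\infty)/\binom{2m}{m}$ and with $\mu$ equal on $(0,\infty)$ to the image of $\rho$ under $s\mapsto e^s$. This is (\ref{Rep}). Finally, $\mu$ integrates $(1+t)^{-1}\asymp\Phi_m(1,t)$ because $f(1)$ is finite.\qed

\section{Proof of Theorem \ref{T2}}

We regard $v>1$ as a smooth function of $w=v+v^{-1}>2$. For $u>0$ and a function $g$, set
$$\Delta_ug\,(w)\;=\;\frac{g(uv)-g(u/v)}{v-v^{-1}}\cdot$$

\begin{lemma}\label{MV}
Let $n\ge0$ and $g\in\cC^{2n+1}$. For every $u>0$ and $w>2$ there exists $\xi\in(u/v,uv)$ such that
$$(\Delta_ug)^{(n)}(w)\;=\;\frac{n!\,u^{n+1}}{(2n+1)!}\;(x^ng)^{(2n+1)}(\xi).$$
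\end{lemma}

\begin{proof}
Fix $u$ and $w$. Let $Q$ be the polynomial of degree at most $2n+1$ which agrees with $x^ng$, together with its first $n$ derivatives, at both $u/v$ and $uv$. Let $c$ be its coefficient of $x^{2n+1}$. The function $x^ng-Q$ has $2n+2$ zeros in $[u/v,uv]$, counted with multiplicity. By Rolle's theorem,
$$(x^ng)^{(2n+1)}(\xi)\;=\;(2n+1)!\,c$$
for some $\xi\in(u/v,uv)$.

The number $(\Delta_ug)^{(n)}(w)$ depends only on $g,g',\ldots,g^{(n)}$ at these two points. It is therefore unchanged if we replace $g$ by $x^{-n}Q$, which is $cx^{n+1}$ plus a linear combination of the powers $x^j$ with $|j|\le n$. Now
$$\Delta_u(x^j)\;=\;u^j\,\frac{v^j-v^{-j}}{v-v^{-1}}\cdot$$
The fraction is odd in $j$, and for $j\ge1$ it is a monic polynomial in $w$ of degree $j-1$. Thus only $j=n+1$ survives $n$ differentiations, and $(\Delta_ug)^{(n)}(w)=n!\,u^{n+1}c$.
\end{proof}

We deduce the Corollary, which is the equivalence of (a) and (c) below.

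\begin{proposition}\label{Lin}
Let $f$ be positive and continuous. Put $\ell=-\log f$, $g=x\ell'$ and $M_u(w)=\ell(uv)+\ell(u/v)$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $f\in\pH_k$;
\item[\rm(b)] $(-1)^nM_u^{(n+1)}\ge0$ on $(2,\infty)$ for all $u>0$ and $0\le n\le m$;
\item[\rm(c)] $g\in\cW_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (a) says that the functions $\varphi=e^{-pM_u}$ are $k$-monotone. It implies (b), because $(1-\varphi)/p\to M_u$ locally uniformly as $p\to0$.

Suppose that $\ell$ is smooth. If (b) holds, Leibniz's rule applied to $-\varphi'=pM_u'\varphi$ gives $(-1)^n\varphi^{(n)}\ge0$ for $n=0,\ldots,k$ in turn, which is (a). Next, $dw/dv=(v-v^{-1})/v$ yields $M_u'=\Delta_ug$. So Lemma \ref{MV} shows that (c) implies (b). It also shows that (b) implies (c), since $\xi\to u$ as $w\to2$.

In general, take a smooth probability density $\chi$ with compact support in $\RR$, and put $\ell_\varepsilon(x)=\int\ell(xe^{\varepsilon s})\chi(s)\,ds$. These functions are smooth and tend to $\ell$ locally uniformly as $\varepsilon\to0$. Conditions (b) and (c) are families of linear inequalities in $\ell$ which are invariant under dilations of $x$, so each of them passes from $\ell$ to $\ell_\varepsilon$. Hence, if $\ell$ satisfies one of the three conditions, then every $\ell_\varepsilon$ satisfies all three. So does $\ell$, because inequalities between distributions are preserved under limits.
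\end{proof}

The last lemma shows that the hypotheses of Proposition \ref{Lin} are no restriction.

\begin{lemma}\label{Reg}
A function $f\in\pH_k$ which is not identically zero is positive and continuous.
\end{lemma}

\begin{proof}
Choose $x_1\neq x_2$ with $f(x_1)f(x_2)>0$, and let $u=\sqrt{x_1x_2}$. Letting $p\to0$ in Definition \ref{DefH}, we see that the indicator of $\{w>2:f(uv)f(u/v)>0\}$ is convex. It is thus continuous, hence identically $1$. So $f>0$ except possibly at $u$, and another choice of $x_1,x_2$ gives $f(u)>0$.

Put $F(y)=-\log f(e^y)$. For every $y$, the sum $F(y+r)+F(y-r)$ is non-decreasing in $r>0$. In particular $F(y+3r)+F(y)\ge F(y+2r)+F(y+r)$. This says that $d(y)=F(y+2r)-F(y)$ satisfies $d(y+r)\ge d(y)$. Hence $d(y+2r)\ge d(y)$ for all $y$ and $r>0$, so $F$ is midpoint convex. Being measurable, it is continuous by Sierpi\'nski's theorem.
\end{proof}

\subsection{Proof of the only if part}

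The zero function corresponds to $C=0$. For any other $f\in\pH_k$, Lemma \ref{Reg} and Proposition \ref{Lin} show that $g=-x(\log f)'$ belongs to $\cW_m$, so that (\ref{Gp}) holds. Define $g_i(e^y)=G_i(y)$, where
$$G_1(y)=ae^y+\int_{[0,\infty)}\Psi_m(y-s)\,\rho(ds),\qquad G_2(y)=be^y+\int_{(-\infty,0)}\Psi_m(y+s)\,\rho(ds).$$
Both functions have the form (\ref{G}), for a measure carried by $[0,\infty)$ and integrating $e^{-s}$. Hence $g_i/x\in\cS_k$ by Theorem \ref{T1}. Since $\Psi_m'$ is even, the derivative of $G_1(y)-G_2(-y)$ is $G'$. Therefore
\begin{equation}\label{Split}
g(x)\;=\;1-\beta+g_1(x)-g_2(x^{-1})
\end{equation}
for some $\beta\in\RR$. Dividing by $x$ and integrating, we obtain (\ref{Fac}) with $C=f(1)$ and $h_i(x)=\exp\left(-\int_1^xg_i(t)\,t^{-1}dt\right)$.\qed

\subsection{Proof of the if part}

Let $f$ be given by (\ref{Fac}), where we may assume $C>0$. Then $g=-x(\log f)'$ satisfies (\ref{Split}) with $g_i=-x(\log h_i)'\in\cW_m$. Thus $G'(y)=G_1'(y)+G_2'(-y)$. The operators $L_n$ commute with the reflection $y\mapsto-y$, so $g\in\cW_m$. By Proposition \ref{Lin}, $f\in\pH_k$.\qed

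\begin{remark}\label{Conv}
(a) Theorem \ref{T2} remains true if $k$-monotonicity is required on $[2,\infty)$. Indeed, $g\in\cW_m$ is $\cC^{2m-1}$ because $(x^mg)^{(2m+1)}$ is a measure. By Lemma \ref{MV}, the derivatives of $M_u$ up to order $m=k-1$ then extend continuously to $w=2$.

(b) Measurability is tacit in \cite{BS} and cannot be dropped. If $\theta$ is a non-measurable additive function and $f(x)=e^{\theta(\log x)}$, then $f(uv)f(u/v)$ does not depend on $v$.
\end{remark}

\section{An example}

Keep the notation of the proof of Lemma \ref{MV}, and put $\omega(x)=(x-u/v)^n(uv-x)^n$. Integrating by parts $2n+1$ times produces no boundary terms and gives $\int_{u/v}^{uv}\omega\,(x^ng-Q)^{(2n+1)}dx=0$. Solving for $c$, we obtain an integral form of the lemma:
$$(\Delta_ug)^{(n)}(w)\;=\;\frac{1}{n!\,u^n(w^2-4)^{n+1/2}}\int_{u/v}^{uv}\omega(x)\,(x^ng)^{(2n+1)}(x)\,dx.$$
For $n\ge1$, the same computation applies when $(x^ng)^{(2n+1)}$ is a measure. Take $g(x)=x\Phi_n(x,1)$. By (\ref{Op}) and Lemma \ref{Ker}, this measure is $(-1)^n(2n)!\,\delta_1$. Since $\omega(1)=u^n(w-u-u^{-1})^n$, we find
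$$(\Delta_ug)^{(n)}(w)\;=\;\frac{(-1)^n(2n)!\,(w-u-u^{-1})_+^n}{n!\,(w^2-4)^{n+1/2}}\cdot$$
This is the formula proved in the appendix of \cite{BS}.

\begin{thebibliography}{99}

\bibitem{B92}
L.~Bondesson. {\em Generalized Gamma Convolutions and Related Classes of Distributions and Densities.} Lect. Notes Stat. {\bf 76}, Springer, New York, 1992.

\bibitem{B97}
L.~Bondesson. On hyperbolically monotone densities. In: {\em Advances in the Theory and Practice of Statistics}, 299--313, Wiley, 1997.

\bibitem{BS}
L.~Bondesson and T.~Simon. Stieltjes functions of finite order and hyperbolic monotonicity. {\em Trans. Amer. Math. Soc.} {\bf 370}, 4201--4222, 2018. Numbering as in arXiv:1604.05267.

\bibitem{dB}
C.~de Boor. Divided differences. {\em Surv. Approx. Theory} {\bf 1}, 46--69, 2005.

\bibitem{He}
O.~Hein\"avaara. Characterizing matrix monotonicity of fixed order on general sets. arXiv:1906.06155, 2019.

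\bibitem{HW49}
I.~I.~Hirschman and D.~V.~Widder. A representation theory for a general class of convolution transforms. {\em Trans. Amer. Math. Soc.} {\bf 67}, 69--97, 1949.

\bibitem{HW}
I.~I.~Hirschman and D.~V.~Widder. {\em The Convolution Transform.} Princeton University Press, Princeton, 1955.

\bibitem{KP}
S.~Koumandos and H.~L.~Pedersen. On generalized Stieltjes functions. {\em Constr. Approx.} {\bf 50}, 129--144, 2019.

\bibitem{P}
H.~L.~Pedersen. Pre Stieltjes functions. {\em Mediterr. J. Math.} {\bf 8}, 113--122, 2011.

\bibitem{Si}
W.~Sierpi\'nski. Sur les fonctions convexes mesurables. {\em Fund. Math.} {\bf 1}, 125--128, 1920.

\bibitem{So}
A.~D.~Sokal. Real-variables characterization of generalized Stieltjes functions. {\em Expo. Math.} {\bf 28}, 179--185, 2010.

\bibitem{W}
D.~V.~Widder. The Stieltjes transform. {\em Trans. Amer. Math. Soc.} {\bf 43}, 7--60, 1938.

\bibitem{Wi}
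R.~E.~Williamson. Multiply monotone functions and their Laplace transforms. {\em Duke Math. J.} {\bf 23}, 189--207, 1956.

\end{thebibliography}
\end{document}
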